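\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Round}{\mathrm{Round}}
\newcommand{\Insert}{\mathrm{Insert}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Constructive Quantum Lov\'asz Local Lemma on Lattices:\\ Beyond the Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Lov\'asz Local Lemma guarantees a state that satisfies a family of local projectors of small relative rank. Whether such a state can be prepared efficiently has been open since the lemma was proved in 2009. The known algorithms require either that the projectors commute or that every subfamily has a large spectral gap.

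We remove both requirements on lattices of every fixed dimension, at the price of a polylogarithmic factor in the local lemma condition. Consider arbitrary short-range projectors on a grid of side $n$ whose relative ranks sum to at most $1/\mathrm{polylog}(n)$ at each site. We give a quasi-polynomial-time quantum algorithm that prepares a state of total energy $1/\mathrm{poly}(n)$. The local dimension is unrestricted. For geometrically local quantum $k$-SAT with $k=\Theta(\log n)$, the algorithm allows $2^k/\mathrm{poly}(k)$ clauses per qubit, where the existential lemma allows $2^k/(ek)$.

The algorithm uses the way constraints are built on variables, and not only their dependency graph. By taking partial traces, we replace the given projectors by nearly orthogonal ones that essentially imply them. A short round of measurement and resampling then turns the instance into one of the same kind on a coarser grid. The problem for general graphs, or with only constant slack, remains open.
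\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) \cite{EL} says that bad events which are rare and weakly dependent can be avoided all at once. Two questions have guided its study: how far its condition can be relaxed, and whether the object it promises can be found. When only a dependency graph is known, Shearer \cite{Shearer} answered the first question. When the events are generated by independent variables, He, Li, Liu, Wang and Xia \cite{HLLWX} determined the exact region and showed that the incidence between events and variables carries more information than the dependency graph. In that model the resampling algorithm of Moser and Tardos \cite{MT} answers the second question up to Shearer's bound \cite{KS}.

The variable model has a quantum counterpart. Variables become registers of qubits, and a bad event becomes an orthogonal projector $\Pi_i$ acting on a few registers. Its probability becomes its \emph{relative rank}, that is, its rank divided by the dimension of the space. A state avoids the event if it lies in $\ker\Pi_i$. The existential lemma survives unchanged.

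\begin{theorem}[\cite{AKS}]\label{thm:aks}
Suppose that each of the projectors $\Pi_1,\dots,\Pi_m$ has relative rank at most $p$ and shares registers with at most $\Delta$ others. If $ep(\Delta+1)\le1$, then $\bigcap_i\ker\Pi_i\ne\{0\}$.
\end{theorem}

The resampling algorithm does not carry over in the same way. When two projectors do not commute, checking one can spoil the other, even if the check succeeds. The best general result controls this effect through the \emph{uniform gap} $\gamma$, the smallest nonzero eigenvalue of $\sum_{i\in I}\Pi_i$ over all $I\subseteq[m]$.

\begin{theorem}[\cite{GS}]\label{thm:gs}
Under the hypothesis of Theorem~\ref{thm:aks}, a quantum algorithm prepares a state close to $\bigcap_i\ker\Pi_i$ in time polynomial in the input size and $1/\gamma$.
\end{theorem}

No bound on the ranks gives a bound on $\gamma$. Two rank-one projectors at a tiny angle already make $\gamma$ tiny, and longer chains of constraints can do so without any small angle between neighbors. When $\gamma$ is tiny, the natural goal is a state $\sigma$ of small \emph{energy} $\sum_i\tr(\Pi_i\sigma)$. This leads to two related problems.

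\begin{enumerate}
\item Construction problem: prepare a state of inverse-polynomial energy from a hypothesis on ranks and supports alone. The non-commuting case is the main question left open in \cite{SA,SCV}. A solution would show that the gap in Theorem~\ref{thm:gs} is not needed to reach low energy.
\item Structure problem: decide whether near-dependencies among the projectors can be removed by adding constraints of small rank. Additional constraints only shrink the kernel, so this would let an algorithm choose a better conditioned instance than the one it was given.
\end{enumerate}

We give a positive answer to the first problem on lattices, with polylogarithmic slack and in quasi-polynomial time. It rests on a local form of the second.

\subsection{Related Work}

For classical variables, the Moser--Tardos algorithm is efficient slightly beyond Shearer's bound whenever the dependency graph is not chordal \cite{HLS}. In the quantum setting, Shearer's condition is sufficient for a common kernel \cite{SMLM}. He, Li, Sun and Zhang \cite{HLSZ} proved that it is also tight, in contrast with the variable model \cite{HLLWX}. Neither of these two papers provides a way to prepare the state.

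For commuting projectors, efficient algorithms were found by Schwarz, Cubitt and Verstraete \cite{SCV} and by Sattath and Arad \cite{SA}. Cubitt and Schwarz \cite{CS} gave conjectures under which a dissipative algorithm would converge in the non-commuting case. The closest earlier work is that of Gily\'en and Sattath \cite{GS}, who combined resampling with the quantum Zeno effect. Their algorithm works on every graph and under Shearer's condition, and it is polynomial when $\gamma$ is inverse-polynomial. In those respects it is stronger than ours. Mann and Waite \cite{MW} approximate the dimension of the kernel in a local lemma regime. For non-commuting projectors they assume either a gap or a global stability condition. Measurement and feedback for gapless frustration-free models is studied in \cite{FLLC}. To our knowledge, no earlier algorithm handles worst-case projectors on a two-dimensional lattice under a local condition on the ranks alone.

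Several of our ingredients have classical or physical ancestors. We resample as in \cite{MT}, and our \emph{cores} are analogues of Beck's dangerous events \cite{Beck}. Products of complementary projectors are the subject of the detectability lemma \cite{AALV}. Building a state from isometries at successive scales follows entanglement renormalization \cite{Vidal}; a rigorous renormalization algorithm in one dimension is given in \cite{ALVV}. Our refinement procedure terminates by a potential argument in the style of Szemer\'edi \cite{Sz}, with a log-determinant as in operator scaling \cite{Gurvits}. The only external result used in the proofs, beyond standard matrix analysis, is quantum singular value transformation \cite{GSLW}.

\section*{Notation}
\begin{itemize}
\item $[n]^d$: the grid of \emph{sites}, with the $\ell_\infty$ distance. Each site holds a register of qubits.
\item $\square_x$: the \emph{cell} $(x+\{0,1\}^d)\cap[n]^d$, for $x\in[n]^d$.
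\item $\tau$: the trace divided by the dimension.
\item $\rk A$: the rank of $A$ divided by the dimension of its domain.
\item $\|A\|$, $\|A\|_2$, $\|A\|_1$: the operator norm, $\tau(A^\dagger A)^{1/2}$ and $\tau(|A|)$. Thus $\|A\|_1\le\|A\|_2\le\|A\|$.
\item $\EE_vA$: the normalized partial trace of $A$ over the register at $v$, tensored with the identity.
\item $\ind[M>\alpha]$: the spectral projector of $M$ for the eigenvalues above $\alpha$.
\item $\log$: the binary logarithm.
\end{itemize}

\section{Results and Discussion}

The input consists of projectors $\Pi_1,\dots,\Pi_m$ on the grid $[n]^d$. Each is given by its set of sites and by a circuit for the reflection $1-2\Pi_i$. The input size $N$ is the number of qubits plus the total size of these circuits. The family has \emph{range} $r\ge1$ if each set of sites has diameter at most $r$. Its \emph{load} is
\[
p=\max_{v}\sum_{i:\ \Pi_i\text{ acts on }v}\rk\Pi_i .
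\]
For projectors of equal rank and constant range, Theorem~\ref{thm:aks} gives a common kernel once the load is below a constant.

\paragraph{An algorithm without a gap}
Our main result needs a load that is smaller by a polylogarithmic factor, and it needs nothing else.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $d$ there is a constant $C$ with the following property. Let $0<\varepsilon\le1/4$, and let $\Pi_1,\dots,\Pi_m$ be projectors on $[n]^d$ of range $r$ and load $p$, where
\[
p\,r^d\le\log^{-C}(nm/\varepsilon).
\]
Then a quantum algorithm prepares a state $\sigma$ with $\sum_i\tr(\Pi_i\sigma)\le\varepsilon$ in time $N\exp(\log^C(nm/\varepsilon))$.
\end{restatable}

Here $\sigma$ is the output averaged over the internal randomness of the algorithm. The bound is on the total energy, and it holds for every choice of projectors and of register sizes. For comparison, the kernel can have relative dimension $\exp(-\Omega(pn^d))$, so projecting a random state onto it can take exponential time in this regime.

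\paragraph{Quantum $k$-SAT}
Put one qubit at each site, and let each projector have rank one on $k$ qubits. If each qubit lies in at most $\Delta$ projectors, the load is at most $\Delta2^{-k}$. Theorem~\ref{thm:main} immediately gives the following.

\begin{corollary}\label{cor:qsat}
Fix $d$, and let $k=\Theta(\log n)$, $r=k^{O(1)}$ and $\varepsilon=n^{-O(1)}$. There is a constant $C$ such that every quantum $k$-SAT instance on $[n]^d$ of range $r$, with at most $2^k/k^C$ projectors per qubit, can be solved to energy $\varepsilon$ in quasi-polynomial time.
\end{corollary}

The existential bound of \cite{AKS} is $2^k/(ek)$, so the loss is a power of $k$.

\paragraph{Constant load}
When the load does not decrease with $n$, we still reach an energy per site that is exponentially small in a power of $1/p$.

\begin{restatable}{corollary}{densitycor}\label{cor:density}
For every $d$ there is a constant $C$ with the following property. Suppose that the range is $1$, that at most $\Delta$ projectors act on each site, and that the load is at most $\log^{-C}(\Delta/\varepsilon)$, where $0<\varepsilon\le1/4$. Then a state of energy at most $\varepsilon n^d$ can be prepared in time $N\exp(\log^C(\Delta/\varepsilon))$.
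\end{restatable}

\paragraph{Regularity and coarse-graining}
Solving the interiors of large blocks is not enough when $d\ge2$. The constraints across the boundary of a block of side $w$ have total rank about $pw^{d-1}$, so the load would grow at every scale. We need a step that shrinks ranks by an arbitrary polylogarithmic factor.

Theorem~\ref{thm:regular} prepares this step. If two projectors overlap heavily, their partial traces are large on a subspace of their common registers. We forbid that subspace as well, and keep only what remains of the two projectors. The remainders may overlap again, but a log-determinant bounds the number of repetitions. The outcome is a family of low-rank projectors that are nearly orthogonal in trace and that imply the original ones up to a negligible error.

Theorem~\ref{thm:coarse} performs the step. We measure the new projectors logarithmically many times and resample a large neighborhood of every violation. If no violation is seen near a cell, near-orthogonality shows that its constraint holds, except on inputs of very small rank. If a violation is seen, a remaining error requires two independent rare events. The inputs on which the procedure fails therefore form a new instance, with no larger load, on a coarser grid.

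\paragraph{What remains open}
We do not solve the construction problem in full. The logarithmic factors come from the range of the log-determinant and from the number of measurements. The lattice is used through its polynomial volume growth and the bounded size of its cells at all scales. The constant $C$ grows very fast with $d$. Inverse-polynomial energy at constant load, general bounded-degree graphs, and polynomial running time all remain open.

\section{Computing with Low-Rank Operators}

Fix $d$. Let $\Lambda$ be a large parameter and put
\[
\eta=e^{-\Lambda},\qquad q=\Lambda^{-b_*},\qquad \lambda_k=\eta^{4^{2^d-k+1}}\quad(1\le k\le 2^d),\qquad \delta=\lambda_1^2 .
\]
The integer $b_*=b_*(d)$ is chosen in the proof of Theorem~\ref{thm:coarse}. After that choice, $\Lambda$ is assumed to exceed a large constant. Constants hidden in $O(\cdot)$ may depend on $d$ and on the integer exponents that we introduce, but never on $\Lambda$, $n$ or the registers. We will often use
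\[
\lambda_k\le\eta^4,\qquad \lambda_{k-1}=\lambda_k^4,\qquad \delta/\lambda_k\le\lambda_k,
\]
and the fact that $\eta$ is smaller than every fixed power of $1/\Lambda$.

\subsection{Small Operators}

Two kinds of error occur. Errors of negligible norm are ignored at the end. Errors of small rank are passed to the next scale. We keep them apart as follows.

\begin{definition}[Small operator]
A linear map $A$ is \emph{$(\rho,\xi)$-small} if $\|A(1-Q)\|_2\le\xi$ for some projector $Q$ with $\tau(Q)\le\rho$. Equivalently, $\|A-B\|_2\le\xi$ for some $B$ with $\rk B\le\rho$.
\end{definition}

\begin{definition}[Domination]
For $X,Y\ge0$ we write $X\lesssim_\xi Y$ if $X\le O(1)\,Y+E$ for a Hermitian $E$ with $\|E\|_1=O(\xi)$.
\end{definition}

\begin{lemma}\label{le:small}
Let $A$ be $(\rho,\xi)$-small.
\begin{enumerate}
\item Smallness is preserved by taking the adjoint of a square map and by multiplying with square contractions. Under sums, both parameters add.
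\item If $B$ is a contraction on other registers, then $A\otimes B$ is $(\rho\rk B,\xi)$-small.
\item The fraction of singular values of $A$ above $\alpha$ is at most $\rho+\xi^2/\alpha^2$. Also $\|A\|_2\le\|A\|\sqrt\rho+\xi$.
\item If $B^\dagger B\le\sum_jA_j^\dagger A_j+E$ and each $A_j$ is $(\rho_j,\xi_j)$-small, then $B$ is $\bigl(\sum_j\rho_j,\,(\sum_j\xi_j^2+\|E\|_1)^{1/2}\bigr)$-small.
\item If $X\lesssim_{\zeta}Y$, $B$ is a square contraction and $Y^{1/2}B$ is $(\rho,\xi)$-small, then $X^{1/2}B$ is $(\rho,O(\xi+\sqrt\zeta))$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts 1 and 2 follow from the second form of the definition. The best approximation of bounded rank keeps the largest singular values, which gives Part 3. For Part 4, take $Q$ to be the projector onto the span of the projectors for the $A_j$. Part 5 is Part 4 applied to $B^\dagger XB\le O(1)B^\dagger YB+B^\dagger EB$.
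\end{proof}

\subsection{Encodings and Rounding}

A circuit \emph{encodes} a contraction $A$ if $A$ is the block of its unitary in which all ancillas begin and end in state zero. An operator of bounded norm is encoded after division by a constant. Our encodings always act only on the sites of $A$ and on their own ancillas.

From encodings of some operators one obtains encodings of their products, adjoints and averages. To encode $\EE_vA$, prepare maximally entangled ancillas, use one half in place of the register at $v$, and undo the preparation. The overhead of each operation is linear in the circuit sizes and the number of qubits. The Hadamard test on a maximally mixed state estimates $\tau(A)$ within $\omega$, with failure probability $\eta$, from $O(\Lambda/\omega^2)$ runs.

\begin{lemma}[{\cite[Corollary 18 and Lemma 29]{GSLW}}]\label{le:qsvt}
For $0<\alpha<\beta<1$ and $0<\xi<1/2$ there is an even polynomial $f$ of degree $O(\log(1/\xi)/(\beta-\alpha))$ with $0\le f\le1$ on $[-1,1]$, $f\le\xi$ on $[0,\alpha]$ and $f\ge1-\xi$ on $[\beta,1]$. For an encoded contraction $A\ge0$, each of $f(A)$ and $1-f(A)$ can be encoded with $O(\deg f)$ uses of the encoding of $A$ and its inverse.
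\end{lemma}

To get the stated form, take $f=1-P^2$, where $P$ is the rectangle polynomial of \cite{GSLW}.

Without a gap, a spectral projector cannot be implemented in operator norm. It can be implemented in the normalized $2$-norm if the threshold is random.

\begin{lemma}\label{le:round}
Let $\wh M\ge0$ be encoded, with $\|\wh M\|=O(1)$, and let $\delta\le\alpha\le1/4$. There is a randomized procedure that chooses $\alpha'\in[\alpha,2\alpha]$ and encodes $\wh P$ and $1-\wh P$, where $0\le\wh P\le1$ acts on the sites of $\wh M$. With probability at least $1-\delta$, the projector $P=\ind[\wh M>\alpha']$ satisfies $\|\wh P-P\|_2\le\delta$. The encodings use that of $\wh M$ at most $\delta^{-O(1)}$ times.
\end{lemma}
\begin{proof}
Cut $[\alpha,2\alpha]$ into $\lceil4/\delta^3\rceil$ equal intervals, choose one at random, and let $\alpha'$ be its midpoint. By Markov's inequality, with probability at least $1-\delta$ its interior contains at most a $\delta^2/4$ fraction of the eigenvalues. Apply Lemma~\ref{le:qsvt} to this interval with $\xi=\delta/2$, after rescaling.
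\end{proof}

Thus every projector $P$ that we construct has an encoded version $\wh P$. Given an expression $M$ in such operators, $\wh M$ denotes the same expression in their encoded versions. We write $P=\Round(M,\alpha)$ for the result of applying Lemma~\ref{le:round} to $\wh M$. All our expressions have bounded length and norm, and they satisfy
\begin{equation}\label{eq:noise}
\wh M\ge0,\qquad \|\wh M-M\|_2=O(\delta).
\end{equation}
These errors do not accumulate, because $P$ is defined from $\wh M$ and not from $M$. Until Section~\ref{sec:alg} we assume that no rounding or trace estimation fails.

\begin{definition}[Instance]
An \emph{instance} on $[n]^d$ is a family of encoded operators $0\le\wh W_x\le1$, for $x\in[n]^d$, such that $\wh W_x$ acts on $\square_x$ and at most a fraction $q$ of its eigenvalues exceed $\delta$. Its \emph{Hamiltonian} is $H=\sum_x\wh W_x$.
\end{definition}

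For an instance we put $W_x=\wh W_x\ind[\wh W_x>\delta]$. Then $\rk W_x\le q$ and $W_x\le\wh W_x\le W_x+\delta$.

\section{A Regularity Theorem for Local Projectors}

This section replaces an instance by nearly orthogonal projectors that dominate it.

\subsection{Clean Families}

An \emph{atom} is a projector $P$ together with a nonempty set $T(P)$ of sites, contained in a cell, outside which $P$ acts trivially. For a family $\cA$ of atoms, $L(\cA)$ is their sum and $\cA_T=\{P\in\cA:T(P)\subseteq T\}$.

\begin{definition}[Clean family]
A family $\cA$ of atoms is \emph{$b$-clean} if the following hold.
\begin{itemize}
\item[(C1)] $\tau(PP')\le q\Lambda^{-b}$ for distinct members $P,P'$.
\item[(C2)] $\tau(PQ)\le\Lambda^{-b}(\tau(Q)+q)$ for every member $P$ and every projector $Q$ that acts trivially on some site of $T(P)$.
\end{itemize}
\end{definition}

Condition (C1) is the one we want. Condition (C2) protects it when more atoms are added.

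For atoms $P_1,\dots,P_s$ of a $b$-clean family, define $\Gamma\psi=(P_1\psi,\dots,P_s\psi)\in\bigoplus_j\operatorname{im}P_j$. Normalize ranks and traces on this direct sum by the dimension of the domain of $\Gamma$. The $(i,j)$ block of $\Gamma\Gamma^\dagger$ is $P_iP_j$, so
\begin{equation}\label{eq:gram}
\Gamma^\dagger\Gamma=\sum_jP_j,\qquad \Gamma\Gamma^\dagger=1+\Xi,\qquad \|\Xi\|_2^2\le s^2q\Lambda^{-b}.
\end{equation}
Hence the sum of a few clean atoms has a constant gap outside a subspace of small rank. The next lemma uses this to compute its kernel.

\begin{lemma}\label{le:kernel}
Let $L$ be the sum of $O(1)$ atoms of a $b$-clean family, and let $1-K=\Round(L,1/4)$. Then $1-K\lesssim_\delta L$, and $L^{1/2}K$ is $(O(q\Lambda^{-b}),O(\delta))$-small.
\end{lemma}
\begin{proof}
The first statement follows from $1-K\le4\wh L$. The nonzero eigenvalues of $L$ are eigenvalues of $1+\Xi$, so $Z=\ind[0<L<3/4]$ has $\tau(Z)\le16\|\Xi\|_2^2$. Put $G=\ind[L\ge3/4]$. Let $\phi$ be an eigenvector of $L$ in the image of $G$, and $\psi$ an eigenvector of $\wh L$ in the image of $K$. Their eigenvalues differ by at least $1/4$, so $|\langle\phi,\psi\rangle|\le4|\langle\phi,(L-\wh L)\psi\rangle|$. Summing squares over orthonormal eigenbases gives $\|GK\|_2\le4\|L-\wh L\|_2$. Now use $L^{1/2}K=L^{1/2}ZK+L^{1/2}GK$.
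\end{proof}

\subsection{Inserting One Operator}

The next lemma is the heart of the paper. We wish to add an operator $W$ on a set $T$ to a clean family. The obvious new atom is the support $P$ of what remains of $W$ on the kernel of the atoms inside $T$. It fails (C2) when a partial trace of $P$ is large on some subspace $D$, which we call a core. In that case we insert $D$ on a smaller set and start again. Each restart lowers a log-determinant by about $\tau(PD)$.

\begin{lemma}\label{le:insert}
For positive integers $k\le2^d$, $a$ and $b$, there are integers $a'$ and $b'\ge b$, depending only on $(k,a,b)$, such that the following holds whenever $b_*$ is large enough in terms of $(k,a,b)$.

Let $T$ be a set of $k$ sites in a cell, and let $\cA$ be a $b'$-clean family with $|\cA_T|=O(1)$. Let $W\ge0$ act on $T$, with $\|W\|=O(1)$ and $\rk W\le q\Lambda^a$, and let its encoded version satisfy \eqref{eq:noise}. Then a procedure $\Insert(W,T,\cA)$, which reads only $\cA_T$, returns a family $\cN$ of atoms inside $T$ such that:
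\begin{enumerate}
\item $\cA\cup\cN$ is $b$-clean;
\item $W\lesssim_{\lambda_k}L(\cA_T\cup\cN)$;
\item every atom of $\cN$ has relative rank at most $q\Lambda^{a'}$, and exactly one has the set $T$; the relative rank of that one is at most $\rk W+\eta$.
\end{enumerate}
The size of $\cN$ depends only on $k$. The procedure makes $\Lambda^{O(1)}$ roundings and trace estimations.
\end{lemma}

\begin{proof}
We use induction on $k$. List the nonempty proper subsets of $T$ as $S_1,\dots,S_u$, in order of nondecreasing size. The basis $k=1$ is the case $u=0$ of the argument below, in which there is no recursive call.

\textbf{Parameters.} Put $\lambda=\lambda_k$, $\theta=\Lambda^{-b-1}$, $\omega=q\theta$ and $b_u=b+3$. For $i=u,u-1,\dots,1$, define
\[
a_i=a+b+4+\max\{a+b+1,\,a'_{i+1},\dots,a'_u\},
\]
and let $(a'_i,b_{i-1})$ be the pair that the induction hypothesis assigns to $(|S_i|,a_i,b_i)$. Finally, put $a'=\max\{a+1,a'_1,\dots,a'_u\}$ and $b'=\max\{b_0,a+b+1\}$.

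\textbf{The procedure.} Start with $W_1=\dots=W_u=0$, and repeat the following round.
\begin{enumerate}
\item Set $\cB=\cA$. For $i=1,\dots,u$, add to $\cB$ the output of $\Insert(W_i,S_i,\cB)$, called with parameters $(a_i,b_i)$.
\item With $L=L(\cB_T)$, compute
\[
1-K=\Round(L,1/4),\qquad M=KWK,\qquad P=\Round(M,\lambda),
\]
and give $P$ the set $T$. If $k\ge2$, compute for each $v\in T$ the core $D_v=\Round(\EE_vP,\theta)$. It acts on $T\setminus\{v\}$.
\item Estimate each $\tau(PD_v)$ within $\omega/2$. If no estimate exceeds $\omega$, return $\cN=(\cB\setminus\cA)\cup\{P\}$. In particular, this happens at once if $k=1$.
\item Otherwise, redefine $W_i$ as the sum of the atoms of $\cB\setminus\cA$ with set $S_i$, plus $D_v$ if $S_i=T\setminus\{v\}$.
\end{enumerate}
The number of atoms in $\cB\setminus\cA$ depends only on $k$. So each $W_i$ is a sum of $O(1)$ projectors, and all hidden constants are the same in every round.

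\textbf{Claim 1.} In each of the first $\Lambda^{a+b+3}$ rounds, $\rk W_i\le q\Lambda^{a_i}$ for all $i$. Hence the recursive calls are legitimate, and $\cB$ is $(b+3)$-clean after Step 1.

\textbf{Proof of the claim.} Since $\rk M\le\rk W$, \eqref{eq:noise} and Lemma~\ref{le:small}(3) give
\begin{equation}\label{eq:rankP}
\tau(P)\le\rk W+O(\delta^2/\lambda^2)\le\rk W+\eta .
\end{equation}
Consequently $\tau(D_v)\le\tau(\wh P)/\theta\le2q\Lambda^{a+b+1}$. An atom with set $S_i$ comes either from the $i$-th call or from a call $j>i$ with $S_j\supsetneq S_i$. In the first case it is unique and has relative rank at most $\rk W_i+\eta$. In the second case it has relative rank at most $q\Lambda^{a'_j}$. So one round increases $\rk W_i$ by $O(q\Lambda^{a_i-a-b-4})$. The claim follows by induction on the round.

\textbf{Claim 2.} The procedure returns within $O(\Lambda^{a+b+2})$ rounds.

\textbf{Proof of the claim.} For $X\ge0$ define
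\[
\Phi(X)=\tau\ln\bigl(1+W^{1/2}XW^{1/2}/\lambda\bigr).
\]
This function is monotone. It is also subadditive, because $\det(1+A+B)\le\det(1+A)\det(1+B)$ for $A,B\ge0$. In every round,
\[
0\le\Phi(K)\le\rk W\cdot\ln(1+\|W\|/\lambda)=O(q\Lambda^{a+1}).
\]
Consider a round that does not return. Some core $D=D_v$ has $\tau(PD)\ge\omega/2$. Let $K^+$ and $L^+$ be the operators of the next round. It suffices to show that $\Phi(K^+)\le\Phi(K)-\omega/5$.

Let $W_i$ denote the new values from Step 4. The induction hypothesis gives $W_i\lesssim_{\lambda^4}L^+$. Moreover,
\[
1-K\lesssim_\delta L\le L^++\sum_iW_i,\qquad D\le\sum_iW_i .
\]
So both $1-K$ and $D$ are $\lesssim_{\lambda^4}L^+$. By Lemma~\ref{le:kernel} and Lemma~\ref{le:small}(5), both $(1-K)K^+$ and $DK^+$ are $(O(q\Lambda^{-b-3}),O(\lambda^2))$-small. Put $Y=K(1-D)K^+$. Then
\[
K^+-Y=(1-K)K^++KDK^+
\]
is small with parameters of the same order. So is the Hermitian contraction
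\[
F=K^+-YY^\dagger=(K^+-Y)K^++Y(K^+-Y)^\dagger .
\]
Treating the largest singular values of $F$ separately from the others, we get
\[
\Phi(|F|)\le\tau\ln(1+\|W\|\,|F|/\lambda)=O(q\Lambda^{-b-2})+O(\lambda).
\]
Since $YY^\dagger\le K-KDK$, we have $K^+\le(K-KDK)+|F|$. Therefore
\begin{equation}\label{eq:pot1}
\Phi(K^+)\le\Phi(K-KDK)+O(\omega/\Lambda).
\end{equation}

Next put $G=W^{1/2}K$, so that $G^\dagger G=M$. Concavity of the log-determinant gives
\begin{equation}\label{eq:pot2}
\Phi(K)-\Phi(K-KDK)\ge\tau\bigl((\lambda+GG^\dagger)^{-1}GDG^\dagger\bigr)=\tau\bigl(DM(\lambda+M)^{-1}\bigr).
\end{equation}
By the resolvent identity, replacing $M$ by $\wh M$ changes the last expression by $O(\delta/\lambda)=O(\lambda)$. By the definition of $P$, we have $\wh M(\lambda+\wh M)^{-1}\ge P/2$. Hence \eqref{eq:pot2} is at least $\omega/4-O(\lambda)$. Together with \eqref{eq:pot1}, this proves the claim.

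\textbf{The output.} Part 3 follows from \eqref{eq:rankP} and the induction hypothesis. For Part 2, observe that
\[
W\le2(1-K)W(1-K)+2KWK\le2\|W\|(1-K)+2M .
\]
Now use $1-K\lesssim_\delta L$, \eqref{eq:noise} and $\wh M\le\|\wh M\|P+2\lambda$.

For Part 1, the family $\cB$ is already clean, so only $P$ needs attention. We check (C2) first. Let $Q$ act trivially on $v\in T$. If $k=1$, then $\tau(PQ)=\tau(P)\tau(Q)$, and $\tau(P)\le\Lambda^{-b}$ when $b_*$ is large. If $k\ge2$, then $\EE_v\wh P\le2\theta+(\EE_v\wh P)D_v$, where the last term is positive semidefinite. The stopping rule gives $\tau(PD_v)\le2\omega$. Therefore
\[
\tau(PQ)\le\tau\bigl((\EE_v\wh P)Q\bigr)+\delta\le2\theta\,\tau(Q)+\tau(PD_v)+2\delta\le\Lambda^{-b}(\tau(Q)+q).
\]

Now check (C1) against an atom $P'\in\cB$.

\textbf{Case 1:} $T(P')\not\subseteq T$. Then $P'\in\cA$, and $P$ acts trivially on a site of $T(P')$. By (C2) for $P'$, we have $\tau(PP')\le\Lambda^{-b'}(\tau(P)+q)\le q\Lambda^{-b}$.

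\textbf{Case 2:} $T(P')\subseteq T$. Then $\|P'K\|_2^2\le\|L^{1/2}K\|_2^2=O(q\Lambda^{-b-3})$, by Lemma~\ref{le:kernel} and Lemma~\ref{le:small}(3). Since $\lambda P\le\wh M$ and $(1-K)M=0$, we also have
\[
\|(1-K)P\|_2^2\le\tau\bigl((1-K)(\wh M-M)\bigr)/\lambda=O(\lambda).
\]
Hence $\tau(PP')\le(\|P'K\|_2+\|(1-K)P\|_2)^2\le q\Lambda^{-b}$.

Finally, the bound on the number of roundings and estimations follows from Claim 2 and the induction hypothesis.
\end{proof}

Inserting the cells in a bounded number of parallel batches gives the main result of this section.

\begin{theorem}\label{thm:regular}
For every $b$ there is an integer $a$, depending only on $b$ and $d$, such that the following holds when $b_*$ is large enough. From any instance one can construct a $b$-clean family $\cA$ in which every atom has relative rank at most $q\Lambda^a$, every cell meets $O(1)$ atoms, and
\[
W_x\lesssim_{\eta^4}L(\cA_{\square_x})\qquad\text{for all }x .
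\]
The construction makes $n^d\Lambda^{O(1)}$ roundings and estimations, and the roundings are nested to depth $\Lambda^{O(1)}$.
\end{theorem}
\begin{proof}
Sort the cells into $2^d$ classes by $x\bmod2$. Cells of one class are disjoint. Put $b_{2^d}=b$, and let $b_{j-1}$ be the largest value of $b'(k,1,b_j)$ over $k\le2^d$. Let $a$ bound all the corresponding values of $a'$.

Process the classes in order, starting from the empty family. Suppose the family $\cA$ built from the first $j-1$ classes is $b_{j-1}$-clean. For every $x$ in class $j$, call $\Insert(W_x,\square_x,\cA)$ with parameters $(1,b_j)$, and then add all the outputs to $\cA$. Atoms $P,P'$ from different calls of this class act on disjoint sites. Hence $\tau(PP')\le q^2\Lambda^{2a}\le q\Lambda^{-b_j}$ when $b_*$ is large. All other conditions for $b_j$-cleanness, and the remaining assertions, come from Lemma~\ref{le:insert}.
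\end{proof}

\section{Coarse-Graining the Lattice}

Fix an instance and a family $\cA$ as in Theorem~\ref{thm:regular}. We construct an isometry that satisfies the instance on all inputs except those excluded by a coarser instance.

\subsection{Detection}

Split $\cA$ into $\kappa=O(1)$ layers, each consisting of atoms with disjoint sets. A \emph{sweep} goes through the layers in order. For each atom $P$ it applies the circuit that encodes $1-\wh P$, with new ancillas. We call one such application a \emph{gate}, and say that it \emph{fires} if its ancillas are not all zero. The ancillas are kept and are not measured.

The \emph{detection circuit} $U$ consists of $t=\lceil3\Lambda\rceil$ sweeps, so it has $R=\kappa t$ layers. A set $\cG$ of gates is \emph{closed} if, together with each gate, it contains all earlier gates that share a site with it. Let $X_\cG$ be the product of the factors $1-P$ over the gates in $\cG$, with later gates on the left. Define $\wh X_\cG$ likewise from the factors $1-\wh P$. Then $\|\wh X_\cG-X_\cG\|_2\le|\cG|\delta$.

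The \emph{cone} of $x$ is the smallest closed set containing all gates that touch $\square_x$. Its gates use only sites within distance $R$ of $\square_x$. Write $X_x$ and $\wh X_x$ for its two products. The next lemma says that if no gate in the cone fires, the constraint at $x$ holds except on inputs of very small rank.

\begin{lemma}\label{le:silent}
The operator $W_x^{1/2}\wh X_x$ is $(\rho,O(\eta^2))$-small, where
\[
\rho=O\bigl(q\Lambda^{5d+1-b}+q^2\Lambda^{d+1+a}\bigr).
\]
\end{lemma}
\begin{proof}
Let $P_1,\dots,P_s$ be the atoms all of whose sites lie within distance $R$ of $\square_x$, so that $s=O(\Lambda^d)$. Let $X$ be the product of the factors $1-P_j$ in the order of one sweep. Define $\Gamma$ and $\Xi$ as in \eqref{eq:gram}, and let $e_j$ project the direct sum onto its $j$-th summand. Since $P_j=\Gamma^\dagger e_j\Gamma$, we have
\[
\Gamma(1-P_j)=(1-e_j-\Xi e_j)\Gamma .
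\]
Thus $\Gamma X^t=B^t\Gamma$, where $B$ is the product of the factors $1-e_j-\Xi e_j$ in the same order.

By \eqref{eq:gram}, we can write $\Xi=\Xi_0+\Xi_1$ with $\|\Xi_0\|\le1/(3s)$ and $\rk\Xi_1\le9s^4q\Lambda^{-b}$. Let $B_0$ be obtained from $B$ by replacing $\Xi$ with $\Xi_0$. Because $\prod_j(1-e_j)=0$, expanding the product gives
\[
\|B_0\|\le\bigl(1+\tfrac1{3s}\bigr)^s-1<\tfrac12 .
\]
Hence $\|B_0^t\Gamma\|\le2^{-t}\sqrt s\le\eta^2$. Changing the $st$ factors one at a time shows that $\rk(B^t-B_0^t)\le9ts^5q\Lambda^{-b}$. So $\Gamma X^t$ is $(9ts^5q\Lambda^{-b},\eta^2)$-small. Since $W_x\lesssim_{\eta^4}\Gamma^\dagger\Gamma$, Lemma~\ref{le:small}(5) shows that $W_x^{1/2}X^t$ is $(9ts^5q\Lambda^{-b},O(\eta^2))$-small.

It remains to pass from $X^t$ to the cone. A factor outside the cone commutes with every later factor in the cone. Therefore $X^t=YX_x$, where $Y$ is a product of at most $st$ factors that do not touch $\square_x$. In particular $Y$ commutes with $W_x$, and
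\[
W_x^{1/2}X_x=W_x^{1/2}X^t+(1-Y)W_x^{1/2}X_x .
\]
The operators $1-Y$ and $W_x^{1/2}$ act on disjoint sites. So the last term has relative rank at most $st\,q\Lambda^a\cdot q$. Replacing $X_x$ by $\wh X_x$ costs at most $st\delta\le\eta^2$ in the $2$-norm.
\end{proof}

\subsection{Resampling}

Give every site a second register of the same size, called its \emph{duplicate}. Put $\ell=2R+1$. The distance of a gate from a site or a cell is the distance of its set of sites. After running $U$, call a site \emph{marked} if some gate within distance $\ell$ of it has fired. Controlled on the ancillas, swap every marked register with its duplicate. This defines an isometry $V$ whose input consists of all registers and all duplicates.

The radius $\ell$ is large enough that a gate which causes a partial swap of a cell cannot interact with that cell.

\begin{lemma}\label{le:resample}
The map $W_x^{1/2}V$ is $(\rho,O(\eta^2))$-small, where $\rho=O(q\Lambda^{5d+1-b}+q^2\Lambda^{d+1+a})$.
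\end{lemma}
\begin{proof}
For $J\subseteq\square_x$, let $W_x^J$ be $W_x$ with the registers in $J$ replaced by their duplicates. Let $E_J$ be the projector on the ancillas for the event that $J$ is the set of marked sites of $\square_x$. Then
\[
V^\dagger W_xV=\sum_JU^\dagger(E_J\otimes W_x^J)U ,
\]
where $U$ is regarded as an isometry. Each term can only increase when its event is enlarged.

Let $\cG$ be the closure of the set of gates at distance at most $\ell$ from $\square_x$. Let $\cG'\subseteq\cG$ be the closure of those at distance exactly $\ell$. We have $|\cG|=O(\Lambda^{d+1})$. All sites used by $\cG'$ are at distance more than $R$ from $\square_x$, so they are disjoint from the sites used by the cone.

The gates of a closed set can be applied before all other gates. Hence $F_\cG=1-\wh X_\cG^\dagger\wh X_\cG$ is the operator whose expectation is the probability that some gate of $\cG$ fires, and likewise for $\cG'$. We bound the terms by cases.

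\textbf{Case 1:} $J=\emptyset$. No gate of the cone fires. Gates outside the cone touch neither $\square_x$ nor the ancillas of the cone, so they cancel. The term is at most $\wh X_x^\dagger W_x\wh X_x$.

\textbf{Case 2:} $J=\square_x$. Some gate of $\cG$ fires, and $W_x^J$ acts only on duplicates. The term is at most $F_\cG\otimes W_x^J$.

\textbf{Case 3:} $\emptyset\ne J\ne\square_x$. Some site of the cell is unmarked, and the cell has diameter one. So no gate at distance less than $\ell$ from the cell fires, and in particular no gate of the cone fires. Another site is marked, so some gate at distance exactly $\ell$ fires. The term is at most $F_{\cG'}\otimes\wh X_x^\dagger W_x^J\wh X_x$.

The square root of the bound in Case 1 is small by Lemma~\ref{le:silent}. In Cases 2 and 3, the second tensor factor is a contraction of relative rank at most $q$. For the first factor, let $Q$ project onto the span of the atoms used by $\cG$. Then $\tau(Q)\le|\cG|q\Lambda^a$ and $X_\cG(1-Q)=1-Q$, so
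\[
\|F_\cG^{1/2}(1-Q)\|_2^2\le2\|\wh X_\cG-X_\cG\|_2\le2|\cG|\delta\le\eta^4 .
\]
The same bound holds for $\cG'$. Parts 2 and 4 of Lemma~\ref{le:small} complete the proof.
\end{proof}

We can now pass to the coarser grid.

\begin{theorem}\label{thm:coarse}
There are a choice of $b_*$ and an integer $w=\Theta(\Lambda)$ for which the following holds. From an instance on $[n]^d$ with Hamiltonian $H$, one can construct an instance on $[\lceil n/w\rceil]^d$ with Hamiltonian $H'$, and a circuit for an isometry $V$, such that
\[
V^\dagger HV\le2(2w)^d\,(H'+\eta n^d).
\]
The new instance has twice as many qubits. The construction makes $n^d\Lambda^{O(1)}$ roundings and estimations, and Lemma~\ref{le:qsvt} is nested to depth $\Lambda^{O(1)}$.
\end{theorem}
\begin{proof}
Take $b=6d+2$, and let $a$ be given by Theorem~\ref{thm:regular}. Choose $b_*\ge a+2d+2$ large enough for that theorem. Use the same $\kappa$ for all instances, and put $w=6R+3$. Cut the grid into blocks of side at most $w$. A block, with all its registers and duplicates, is one new site.

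The operator $V^\dagger\wh W_xV$ depends only on the gates of the set $\cG$ in Lemma~\ref{le:resample} and on the swaps in $\square_x$. It is encoded by running these, then the encoding of $\wh W_x$, and then their inverses. Its sites lie within distance $\ell+R$ of $\square_x$, so they have diameter at most $w$. Assign $x$ to a new cell $y$ containing these sites and $x$ itself. At most $(2w)^d$ values of $x$ are assigned to each $y$. Define
\[
Z_y=(2w)^{-d}\sum_{x\text{ assigned to }y}V^\dagger\wh W_xV .
\]
Recall that $\wh W_x\le W_x+\delta$. By Lemma~\ref{le:resample} and Lemma~\ref{le:small}(4), $Z_y^{1/2}$ is $(\rho',O(\eta^2))$-small, where
\[
\rho'=O\bigl(q\Lambda^{6d+1-b}+q^2\Lambda^{2d+1+a}\bigr)=O(q/\Lambda).
\]
By Lemma~\ref{le:small}(3), the fraction of eigenvalues of $Z_y$ above $\eta$ is at most $\rho'+O(\eta^3)\le q$.

Let $f$ be the polynomial of Lemma~\ref{le:qsvt} for $(\alpha,\beta,\xi)=(\eta,2\eta,\delta)$, and put $\wh W'_y=f(Z_y)$. At most a fraction $q$ of its eigenvalues exceed $\delta$, so these operators form an instance. Moreover $Z_y\le2\wh W'_y+2\eta$. Summing over $y$ proves the inequality.
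\end{proof}

\section{The Algorithm}\label{sec:alg}

We coarse-grain until one site remains, solve that site directly, and apply the isometries in reverse order.

\mainthm*

\begin{proof}
Put $\Lambda=C_1\log(nm/\varepsilon)$ for a large constant $C_1$. Group the sites into blocks of side $r$. Every projector then lies in a cell of the grid of blocks, and we assign it to one such cell. Let $\wh W_x$ be $1/m$ times the sum of the projectors assigned to $x$. Then $\rk\wh W_x\le(2r)^dp$, which is at most $q$ when $C$ is large. This gives an instance with Hamiltonian $H_0=\frac1m\sum_i\Pi_i$ on a grid of side at most $n$.

Apply Theorem~\ref{thm:coarse} repeatedly. After $h\le\lceil\log_wn\rceil$ applications the grid has one site. We obtain Hamiltonians $H_1,\dots,H_h$ and isometries $V_1,\dots,V_h$.

The last Hamiltonian $H_h$ is a single encoded contraction. Let $f$ be as in the proof of Theorem~\ref{thm:coarse}. Run the encoding of $1-f(H_h)$ on a maximally mixed state and measure its ancillas. They are all zero with probability at least $(1-q)(1-\delta)^2\ge1/2$. In that case the resulting state has $H_h$-energy at most $2(2\eta+\delta^2)\le6\eta$. Try up to $\lceil2\Lambda\rceil$ times. Then apply $V_h,\dots,V_1$ in this order, discarding the ancillas and duplicates after each, and output the original registers.

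\textbf{Energy.} Suppose that no step fails. Since $2(2w)^d\le w^{2d}$ and $w^h\le wn$, Theorem~\ref{thm:coarse} bounds the final $H_0$-energy by
\[
(wn)^{2d}(6+hn^d)\,\eta .
\]
The roundings, the estimations and the last step fail with total probability at most $n^d\Lambda^{O(1)}\eta$. We cut off every loop in Lemma~\ref{le:insert} at $\Lambda^{a+b+3}$ rounds, so the algorithm halts in any case. The $H_0$-energy never exceeds $1$. Therefore
\[
\sum_i\tr(\Pi_i\sigma)\le m\,(n\Lambda)^{O(1)}e^{-\Lambda}\le\varepsilon/2
\]
when $C_1$ is large.

\textbf{Running time.} The number of qubits in an instance is at most $2^hN\le2nN$. Forming one of our expressions and applying Lemma~\ref{le:qsvt} to it multiplies the circuit size by $e^{O(\Lambda)}$, up to an additive term of order $Ne^{O(\Lambda)}$. These operations are nested to depth $\Lambda^{O(1)}$ in each of the $h\le\Lambda$ stages. So every circuit has size at most $N\exp(\Lambda^{O(1)})$, and $e^{O(\Lambda)}$ circuits are run. The rotation angles required by Lemma~\ref{le:qsvt} can be computed in time polynomial in the degree and the precision \cite{GSLW}. Using $\Lambda^{O(1)}$ bits for each changes the energy by at most $\varepsilon/2$.
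\end{proof}

For constant load, we apply the theorem to boxes whose size does not depend on $n$.

\densitycor*

\begin{proof}
Cut the grid into boxes of side at most $n_0=\lceil2d\Delta/\varepsilon\rceil$. A projector that is not inside one box acts on a site with a coordinate divisible by $n_0$. There are at most $\Delta dn^d/n_0\le\varepsilon n^d/2$ such projectors. Each box contains at most $\Delta n_0^d$ projectors. Apply Theorem~\ref{thm:main} to each box with error $\varepsilon/2$. The logarithm in its hypothesis and in its running time is then $O(\log(\Delta/\varepsilon))$, and there are at most $n^d$ boxes.
\end{proof}

\end{document}
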